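# Realization of effective transmission conditions for Hamilton-Jacobi equations by isotropic periodic layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hamilton-Jacobi equations in $\mathbb R^d$ for two homogeneous media separated by a thin periodic layer, all the materials being isotropic. At the macroscopic scale the layer is described by a tangential Hamiltonian $E$, the flux limiter. We determine exactly which functions $E$ occur: they are the continuous, even, quasi-convex functions lying above the bound imposed by the two half-spaces. In particular, every norm above that bound is produced by a continuous periodic speed. The corresponding statement fails for media which are periodic in all directions. For these, in every dimension $d\ge3$, we prove that a centrally symmetric polytope is an effective front if and only if each of its vertices lies in a rational hyperplane.

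## 1 Introduction

The aim of this paper is to determine which effective transmission conditions can be produced by a periodic microstructure concentrated near an interface.

Achdou, Oudet and Tchou [2] showed that a rapidly oscillating interface between two planar media is equivalent, in the limit, to a flat interface carrying a tangential Hamiltonian $E$. Related limits are studied in [1, 3, 8]. The Hamiltonian $E$ is the only trace of the microstructure. It is defined as a limit of ergodic constants, and little is known about it beyond convexity, regularity estimates and a lower bound $E\ge E_0$. On the other hand, Imbert and Monneau [11] proved well-posedness of the limit problem for general quasi-convex flux limiters. One may therefore ask which of their conditions come from a microstructure.

The question is trivial if the layer may be filled with an arbitrary anisotropic material, since $E$ itself can then be inserted. We require the materials to be isotropic, so that any dependence of $E$ on the direction must be created by their arrangement.

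For media which are periodic in the whole space, this is the realization problem for the effective Hamiltonians of [17], or equivalently for stable norms. The known results are the following.

- Every norm can be approximated [6], and can be attained by a stationary ergodic lattice model [9].
- For $d\ge3$, symmetric polytopes with rational vertex directions are attained by periodic media [4, 12, 14]. The constructions go back to Hedlund [10].
- For smooth media, Bangert [5] ($d=2$) and Burago, Ivanov and Kleiner [7] (all $d$) found an obstruction at totally irrational directions.
- For continuous media, the usual setting of viscosity theory, Tran and Yu [19] obtained this obstruction when $d=2$. Together with [13], this classifies the attainable polygons.

To our knowledge, the attainable polytopes had not been classified in any dimension $d\ge3$, and no obstruction was known there for continuous media.

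We solve the realization problem for layers in all dimensions, and we classify the attainable polytopes in the whole space. The main tool is a single $C^1$ map $\Psi$, independent of $E$, whose differential has rank one along a lift of a straight line in every direction. The functions $p\cdot\Psi$ then serve as subsolutions of all the cell problems at once. The map is related to the singular maps of Whitney [21] and Kaufman [15], and we build it by successive corrugations, as in the method of Nash and Kuiper [18, 16]. The use of fast channels together with calibrating subsolutions comes from [10, 4, 12]. The idea of confronting differences of calibrating functions with a volume estimate comes from [7].

The rest of §1 contains the setting and the statements. Corrugations are studied in §2, and $\Psi$ is constructed in §3. The main theorem is proved in §4. Media which are periodic in the whole space are treated in §5, with a geometric construction deferred to Appendix A.

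### 1.1 The geometry

Let $d\ge2$, $k=d-1$ and $x=(y,z)\in\mathbb R^k\times\mathbb R$. Set
$$\Gamma=\{z=0\},\qquad \Omega^L=\{z<0\},\qquad\Omega^R=\{z>0\}.$$
Unless otherwise stated, *periodic* means $\mathbb Z^k$-periodic in $y$. Euclidean and operator norms are denoted by $|\cdot|$. We write $v\otimes\theta$ for the map $e\mapsto(\theta\cdot e)v$, and $P_e$ for the orthogonal projection onto $\mathbb Re$.

A vector is *resonant* if it is orthogonal to a nonzero integer vector. A line with a nonresonant direction is dense in the torus, and it meets any given open set within a bounded time.

### 1.2 Standing assumptions

Fix continuous, nondecreasing, unbounded functions $h^L,h^R:[0,\infty)\to\mathbb R$. An *isotropic layer* is a function $h:\mathbb R^d\times[0,\infty)\to\mathbb R$ with the following properties.

**[H0]** $h$ is continuous and periodic.

**[H1]** $h(x,r)$ is nondecreasing in $r$, and tends to $+\infty$ as $r\to\infty$, uniformly in $x$.

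**[H2]** $h(x,\cdot)=h^L$ if $z\le-1$, and $h(x,\cdot)=h^R$ if $z\ge1$.

The associated equation is $u_\varepsilon+h(x/\varepsilon,|Du_\varepsilon|)=0$, or its evolutive version. The model case $h(x,r)=a(x)r$ describes motion with speed $a$.

### 1.3 The effective Hamiltonians

For $p\in\mathbb R^k$, set
$$E_h(p)=\inf\Big\{\operatorname*{ess\,sup}_{x\in\mathbb R^d}h(x,|Du(x)|):\ u\text{ Lipschitz},\ u-p\cdot y\text{ periodic}\Big\},\tag{1.1}$$
$$E_0(p)=\max\big(h^L(|p|),h^R(|p|)\big).$$
If $x$ is restricted to a strip $|z|\le\rho$, then (1.1) is the usual formula for the ergodic constant of the cell problem with state constraints. By Ascoli's theorem, these constants increase to $E_h(p)$ as $\rho\to\infty$. Thus $E_h$ is the Hamiltonian of [2], which enters the transmission condition
$$u+\max\big(E_h(D_yu),\,H_\Gamma(Du^L,Du^R)\big)=0\quad\text{on }\Gamma.$$
The term $H_\Gamma$ depends only on $h^L$ and $h^R$.

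Now let $a$ be continuous, positive and $\mathbb Z^d$-periodic. Let $T_a$ be the minimal travel time with speed $a$. The *stable norm* is $\|w\|_a=\lim_{t\to\infty}T_a(0,tw)/t$, and its unit ball $\mathcal F_a$ is the *effective front*. We use the following standard facts, see [17, 12]. The effective Hamiltonian $\overline H$ of $a(x)|Du|$ is the dual norm of $\|\cdot\|_a$. Moreover, $\overline H(p)\le1$ if and only if there is a Lipschitz function $u$ such that $u-p\cdot x$ is $\mathbb Z^d$-periodic and $a|Du|\le1$ a.e.

A *vertex* of a convex body is a boundary point at which the normal cone has nonempty interior.

### 1.4 Main results

**Theorem 1.1.** *A function $E:\mathbb R^{d-1}\to\mathbb R$ is equal to $E_h$ for some isotropic layer $h$ if and only if it is continuous, even, quasi-convex and satisfies $E\ge E_0$.*

*If in addition $E,h^L,h^R$ are convex, then $h$ can be chosen convex in $r$. If they are positively homogeneous of degree $m>0$, then $h$ can be chosen of the form $a(x)r^m$, with $a$ continuous and positive.*

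**Theorem 1.2.** *Consider continuous, positive, $\mathbb Z^d$-periodic speeds.*

1. *For $d\ge2$, every vertex of an effective front is resonant.*
2. *For $d\ge3$, a centrally symmetric polytope with nonempty interior is an effective front if and only if all its vertices are resonant.*
3. *For $d\geq 2$, every centrally symmetric convex body of $\mathbb R^{d-1}$ is the section by $\Gamma$ of an effective front.*

Some comments are in order.

1. Theorem 1.1 gives exact equality, for all $p$ and with a single layer. No regularity or arithmetic condition is imposed on $E$. The case $d=2$ is elementary.
2. In $\mathbb R^3$, the convex hull of $\pm e_1$, $\pm e_3$ and $\pm(1,\sqrt2,0)$ is an effective front. If the last vector is replaced by $(1,\sqrt2,\sqrt3)$, it is not. So rationality of the vertex directions, which is the criterion in the plane, is not the criterion for $d\geq3$.
3. Both theorems concern the cell problems and do not rely on a convergence theorem. For the minimal time problem in our layers, convergence is checked in §4.3.
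4. The media that we construct are only continuous, and we make no claim about smoother ones. We also do not characterize general convex bodies in the whole space.

## 2 Sheets and corrugations

In this section $k\ge2$, except in Definition 2.1.

### 2.1 Definitions

A map $\Psi:\mathbb R^d\to\mathbb R^k$ is *equivariant* if $\Psi(y,z)-y$ is periodic.

**Definition 2.1.** Let $\Psi$ be $C^1$ and equivariant, and let $v\in\mathbb R^k$ be a unit vector. A *lane of direction $v$* is a $C^1$ curve $\gamma:\mathbb R\to\mathbb R^d$ such that $\dot\gamma\neq0$ and
$$D\Psi(\gamma)=v\otimes\dot\gamma/|\dot\gamma|^2 .\tag{2.1}$$

Along a lane, $\Psi(\gamma(t))=\Psi(\gamma(0))+tv$. We shall obtain lanes as limits of curves drawn on hypersurfaces.

**Definition 2.2.** Let $\Psi$ be smooth and equivariant. A *sheet* for $\Psi$ is a smooth map $S:\mathbb R^k\to\mathbb R^d$ such that $S(y)-(y,0)$ is periodic and $\Psi\circ S=\mathrm{id}$. It has *size at most $M$*, where $M\geq1$, if $|DS|\le M$ and $|D\Psi(S)|\le M$. For a unit vector $v$, its *velocity* and its *defect* are
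$$\tau=DS\,v,\qquad B=D\Psi(S)-v\otimes\tau/|\tau|^2=D\Psi(S)(I-P_\tau).$$

The image $\Sigma$ of $S$ is an embedded periodic hypersurface. Since $v=D\Psi(S)\tau$, we have $1/M\le|\tau|\le M$. Hence $\tau$ and $B$ are Lipschitz functions of $v$, with a constant depending only on $M$. If $B=0$, the curves $t\mapsto S(y+tv)$ are lanes.

Throughout §2 we fix a smooth periodic function $\chi$ on $\mathbb R^k$. It plays a role only in §3.2, and elsewhere one may take $\chi=0$. For $O\subset\mathbb R^k$, set $O_\delta=\{y:\operatorname{dist}(y,\mathbb R^k\setminus O)>\delta\}$.

### 2.2 One corrugation

The corrugation profile is the function
$$F(s,r)=\frac{2r\cos s-\frac14\sin2s}{r^2+\frac12}.$$
With $f(s)=F(s,\sin s)$, a direct computation gives
$$1+\partial_sF(s,r)=\frac{(r-\sin s)^2}{r^2+\frac12},\qquad 1+f'(s)=\Big(\frac{1+\cos2s}{2-\cos2s}\Big)^2\ge0 .\tag{2.2}$$

**Lemma 2.3.** *There is an absolute constant $C_0$ with the following property. For all $M\ge1$ and $\delta\in(0,1)$, there is a number $M'$, depending only on $M$, $\delta$ and $k$, for which the statement below holds.*

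*Let $S$ be a sheet for $\Psi$ of size at most $M$. Let $v,\xi\in\mathbb R^k$ be orthonormal, and let $U$ be a periodic open neighborhood of $\Sigma$. Then there are a smooth equivariant map $\Psi'$, with $\Psi'-\Psi$ supported in $U$, and a sheet $S'$ for $\Psi'$, of size at most $M'$ and with image in $U$, such that:*

- *(a) $\|\Psi'-\Psi\|_{C^1}\le C_0\|B\|_\infty+\delta$;*
- *(b) $|S'-S|+|\tau'-\tau|\le\delta$;*
- *(c) $|B'-B\Pi|\le\delta$, where $\Pi(y)$ is the orthogonal projection onto $DS(y)(\xi^\perp)$;*
- *(d) if $\tau=(v,0)$ and $v\cdot\nabla\chi=1$ on an open set $O$, then $\tau'=(v,0)$ on $O_\delta$.*

*Proof.* Let $\nu$ be a unit normal to $\Sigma$. Let $g$ be the tangent vector field defined by $DS^Tg=\xi$. It is the tangential gradient of $\xi\cdot\Psi$, so $1/M\le|g|\le M$ and $g\perp\tau$. Define $b(y)\in\mathbb R^k$ by $DS\,b=g/|g|^2$. Then $\xi\cdot b=1$ and $|b|\le M^2$. With $D\Psi$ evaluated at $S(y)$, we have
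$$b\otimes g=D\Psi P_g=BP_g,\qquad D\Psi P_\nu=BP_\nu,\qquad \Pi=I-P_\nu-P_g .\tag{2.3}$$
Note that $\nu$, $g$ and $b$ are functions of $DS(y)$ only.

Let $\eta\in(0,1)$ and $\Lambda\ge1$ be parameters, to be chosen below. Take $\xi'\in\mathbb Q^k$ close to $\xi$, and then a small $\mu>0$ such that $\xi'/\mu\in2\pi\mathbb Z^k$. Put
$$\phi(y)=\xi'\cdot y-(\xi'\cdot v)\chi(y).$$
We write $o(1)$ for terms which tend to zero uniformly as $\xi'\to\xi$ and $\mu\to0$, with $\eta$ and $\Lambda$ fixed. For instance, $\nabla\phi=\xi+o(1)$.

*Step 1: the new map.* Near $\Sigma$, use the tubular coordinates $x=S(y)+\zeta\nu(y)$, and set
$$s=\phi(y)/\mu,\qquad r=\zeta/(\Lambda\mu).$$
Fix a smooth function $\beta$ which equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Define
$$\Psi'=\Psi+\beta(r)\big[\,y-\Psi+(1-\eta)\mu F(s,r)\,b(y)\big].$$
The difference $\Psi'-\Psi$ is periodic, of order $\mu$, and supported in $U$ when $\mu$ is small.

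In these coordinates, $y-\Psi=-\zeta\,D\Psi(S(y))\nu+O(\zeta^2)$. On the support of $\beta(r)$, the gradients with respect to $x$ satisfy $\nabla\zeta=\nu$ and $\mu\nabla s=g+o(1)$. By (2.3),
$$D\Psi'-D\Psi=-(r\beta)'\,BP_\nu+(1-\eta)\,\beta\,\partial_sF\;BP_g+O(M^2/\Lambda)+o(1).\tag{2.4}$$
The coefficients $(r\beta)'$ and $\beta\,\partial_sF$, and the constant in $O(\cdot)$, are bounded by absolute constants.

On the hypersurface $\{r=\sin s\}$ we have $\beta=(r\beta)'=1$, and $\partial_sF=-1$ by (2.2). Hence, on this hypersurface,
$$D\Psi'=D\Psi(S(y))\,\Pi(y)+O(M\eta+M^2/\Lambda)+o(1).\tag{2.5}$$
We now fix $\eta$ and $\Lambda$, depending only on $M$ and $\delta$, so that the $O(\cdot)$ terms in (2.4) and (2.5) are smaller than $\delta/2$. Then (a) follows from (2.4).

*Step 2: the new sheet.* Parametrize the hypersurface by $\widetilde S(y)=S(y)+\Lambda\mu\sin(s)\,\nu(y)$. Then
$$G(y):=\Psi'(\widetilde S(y))=y+(1-\eta)\mu f(s)\,b(y),$$
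$$DG=I+(1-\eta)f'(s)\,b\otimes\xi+o(1),\qquad D\widetilde S=DS+\Lambda\cos(s)\,\nu\otimes\xi+o(1).\tag{2.6}$$
By (2.2), $\det DG=1+(1-\eta)f'(s)+o(1)\ge\eta/2$. Since $G-\mathrm{id}$ is periodic, $G$ is a proper local diffeomorphism of $\mathbb R^k$, and hence a diffeomorphism.

Set $S'=\widetilde S\circ G^{-1}$. This is a sheet for $\Psi'$. By (2.5) and (2.6), its size is bounded in terms of $M$, $\eta$, $\Lambda$ and $k$.

Since $\xi\cdot v=0$, (2.6) gives $DG\,v=v+o(1)$ and $D\widetilde S\,v=\tau+o(1)$. Also $G-\mathrm{id}=o(1)$. This proves (b). Since $\Pi\tau=\tau$, we have $B\Pi=D\Psi(S)\Pi-v\otimes\tau/|\tau|^2$, so (c) follows from (2.5).

Under the assumption of (d), $DS$ is locally constant in the direction $v$ on $O$. The same then holds for $\nu$ and $b$, and also for $\phi$. Therefore $DG\,v=v$ and $D\widetilde S\,v=(v,0)$ on $O$. Thus $\tau'=(v,0)$ on $G(O)$, which contains $O_\delta$ when $\mu$ is small. ∎

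### 2.3 Removing the defect in one direction

The next lemma makes the defect arbitrarily small, at a cost proportional to its initial value.

**Lemma 2.4.** *For all $M\ge1$ and $\epsilon\in(0,1)$, there is a number $M''$, depending only on $M$, $\epsilon$ and $k$, for which the following holds.*

*Let $S$ be a sheet for $\Psi$ of size at most $M$, let $v$ be a unit vector, and let $U$ be a periodic open neighborhood of $\Sigma$. Then there are a smooth equivariant map $\Psi'$, with $\Psi'-\Psi$ supported in $U$, and a sheet $S'$ for $\Psi'$, of size at most $M''$ and with image in $U$, such that*
$$\|\Psi'-\Psi\|_{C^1}\le kC_0\|B\|_\infty+\epsilon,\qquad |S'-S|+|\tau'-\tau|\le\epsilon,\qquad |B'|\le\epsilon .$$
*Property (d) of Lemma 2.3 holds with $\epsilon$ in place of $\delta$.*

*Proof.* Let $\xi_1,\dots,\xi_{k-1}$ be an orthonormal basis of $v^\perp$. Apply Lemma 2.3 with these vectors in succession, always with the same $\delta$. The defects $B_0=B,B_1,\dots,B_{k-1}=B'$ satisfy
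$$|B_j-B_{j-1}\Pi_j|\le\delta,$$
where the $\Pi_j$ are orthogonal projections. In particular, $\|B_j\|_\infty\le\|B\|_\infty+k\delta$. So all the claims except the bound on $B'$ hold when $\delta$ is small.

For any sheet and any $w\in\mathbb R^k$,
$$B\,DS\,w=w-(p\cdot w)v,\qquad\text{where }p=DS^T\tau/|\tau|^2 .\tag{2.7}$$
Applying this to the $(j-1)$-th sheet gives $\xi_j^TB_{j-1}\Pi_j=0$. Hence $|\xi_j^TB'|\le k\delta$.

Now let $p=p(y)$ be the vector in (2.7) for the initial sheet. It satisfies $p\cdot v=1$ and $|p|\le M^2$. By (2.7), $p^TB\Pi_1=0$, and so $|p^TB'|\le kM^2\delta$.

Since $v=p-\sum_j(p\cdot\xi_j)\xi_j$, we conclude that $|B'|\le C(k)M^2\delta$. It remains to choose $\delta$ in terms of $M$, $\epsilon$ and $k$. ∎

## 3 Construction of the lanes

### 3.1 One map for all directions

**Theorem 3.1.** *There is an equivariant $C^1$ map $\Psi:\mathbb R^d\to\mathbb R^k$, equal to $y$ for $|z|\ge\frac14$, which has a lane $\gamma$ in every direction. These lanes lie in $\{|z|<\frac14\}$ and satisfy $\frac12\le|\dot\gamma|\le2$.*

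*Proof.* If $k=1$, take $\Psi=y$. Assume now that $k\ge2$.

We construct smooth equivariant maps $\Psi_n$, each with a finite family of pairwise disjoint sheets. Every sheet of the family is labelled by a compact set $V$ of unit vectors. The labels cover the unit sphere, and the defect of a sheet is at most $2^{-n}$ for every direction in its label. We start from $\Psi_0=y$ and the single sheet $S(y)=(y,0)$, labelled by the whole sphere.

*The inductive step.* Suppose that the sheets of generation $n$ have size at most $M$, and set $\epsilon=2^{-n-6}$. Let $M''$ be given by Lemma 2.4 for $2M$ and $\epsilon$. Choose $\varrho>0$ such that, on any sheet of size at most $\max(2M,M'')$, moving $v$ by at most $\varrho$ changes $\tau$ and $B$ by at most $\epsilon$. The point is that $\varrho$ is fixed before the new sheets and their neighborhoods are chosen.

Let $S$ be a sheet of generation $n$ with label $V$, and let $(v_j)$ be a finite $\varrho$-net of $V$. For small $\zeta$, the map
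$$(S+\zeta\nu)\circ\big(\Psi_n\circ(S+\zeta\nu)\big)^{-1}$$
is a sheet for $\Psi_n$, and it tends to $S$ in $C^1$ as $\zeta\to0$. Taking distinct small values of $\zeta$, we obtain one copy of $S$ for each $v_j$. We may assume that each copy has size at most $2M$, and that its position, velocities and defects are within $\epsilon$ of those of $S$.

Do this for all the sheets of generation $n$, and surround all the copies by pairwise disjoint periodic neighborhoods. Apply Lemma 2.4 to the $j$-th copy of $S$, in its own neighborhood and with the direction $v_j$. Label the resulting sheet by $\{v\in V:|v-v_j|\le\varrho\}$.

The modifications have disjoint supports. Adding them to $\Psi_n$ gives a map $\Psi_{n+1}$ with
$$\|\Psi_{n+1}-\Psi_n\|_{C^1}\le C2^{-n}.$$
For every direction in its label, a new sheet has defect at most $2\epsilon\le2^{-n-1}$. Its position and its velocity are within $4\epsilon$ of those of its parent. These errors sum to at most $\frac18$ over all generations, so all the sheets and neighborhoods can be kept inside $\{|z|<\frac14\}$.

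*Passage to the limit.* The maps $\Psi_n$ converge in $C^1$ to an equivariant map $\Psi$. Given $v$, choose a chain of sheets $S_n$, each descending from the previous one, whose labels contain $v$. The curves $\gamma_n(t)=S_n(tv)$ converge in $C^1$ to a curve $\gamma$. This curve lies in $\{|z|\le\frac18\}$ and satisfies $|\dot\gamma-(v,0)|\le\frac18$. Since the defects tend to zero, (2.1) holds. ∎

### 3.2 Lanes which are straight outside a box

The following variant is used only in Appendix A. Let $k\ge2$, and let $v\in\mathbb R^k$ be a nonresonant unit vector. Let $D\subset\mathbb R^k$ be a closed cube centered at the origin, with one edge parallel to $v$. We take it small enough that its integer translates are disjoint.

**Lemma 3.2.** *There are an equivariant $C^1$ map $\Psi$ and a nonempty closed periodic set $Z_0\subset\{|z|<\frac14\}$ which is a union of lanes of direction $v$. These lanes have velocity $(v,0)$ at all points of $Z_0$ outside $(\frac12D+\mathbb Z^k)\times\mathbb R$.*

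*Proof.* Let $\omega\ge0$ be smooth, periodic, not identically zero, and supported in $\frac14D+\mathbb Z^k$. Set
$$\chi(y)=\int_0^\infty\exp\Big(-\int_0^t\omega(y-sv)\,ds\Big)dt .$$
Since $v$ is nonresonant, the integrand and its derivatives in $y$ decay exponentially in $t$. So $\chi$ is smooth and periodic. It solves $v\cdot\nabla\chi+\omega\chi=1$, and therefore $v\cdot\nabla\chi=1$ outside $\frac14D+\mathbb Z^k$.

Start from $\Psi_0=y$ and $S_0(y)=(y,0)$. Apply Lemma 2.4 repeatedly, with this $v$ and this $\chi$, and with errors $\epsilon_n$ whose sum is small compared with the side of $D$. Then $\Psi_n\to\Psi$ in $C^1$, while $S_n\to S$ and $\tau_n\to\tau$ uniformly.

The set $Z_0=S(\mathbb R^k)$ is closed and periodic, and the curves $t\mapsto S(y+tv)$ are lanes. By property (d), $\tau=(v,0)$ outside $\frac38D+\mathbb Z^k$. Since $S$ is uniformly close to $S_0$, the lemma follows. ∎

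## 4 Proof of the main result

### 4.1 The conditions of Theorem 1.1 are necessary

Replacing $u$ by $-u$ in (1.1) shows that $E_h$ is even. Taking convex combinations shows that it is quasi-convex.

By [H1], the gradients of nearly optimal functions in (1.1) are bounded, locally uniformly in $p$. Adding $(p'-p)\cdot y$ to such functions shows that $E_h$ is continuous.

Finally, $D_yu$ has mean value $p$ over the horizontal period cells. Hence $\operatorname{ess\,sup}|Du|\ge|p|$ on each of the sets $\{z>1\}$ and $\{z<-1\}$. By [H2], $E_h\ge E_0$.

### 4.2 The conditions are sufficient

Let $E$ be continuous, even and quasi-convex, with $E\ge E_0$. Then $E$ is coercive and $\min E=E(0)$. Let $\Psi$ be given by Theorem 3.1.

**Step 1: definition of the layer.** Set
$$n_x(p)=|D\Psi(x)^Tp|+\big(\tfrac12-|D\Psi(x)|\big)^+|p|,\qquad h_0(x,r)=\min\{E(p):n_x(p)\ge r\}.$$
The seminorms $n_x$ depend continuously on $x$, and $\frac12\le\max_{|p|=1}n_x(p)\le C$. So $h_0$ is finite and periodic, and it satisfies [H1].

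The function $h_0$ is lower semicontinuous because $E$ is coercive. It is also upper semicontinuous. Indeed, if $r>0$ and $p$ is optimal at $(x,r)$, then $(1+\epsilon)p$ is admissible at all nearby points. If $r=0$, any small $p$ with $n_x(p)>0$ is admissible at all nearby points.

By definition,
$$E(0)\le h_0,\qquad h_0\big(x,|D\Psi(x)^Tp|\big)\le E(p).\tag{4.1}$$
On a lane $\gamma$ of direction $v$, we have $|D\Psi|=1/|\dot\gamma|\ge\frac12$. Therefore
$$h_0(\gamma(t),r)=\min\{E(p):p\cdot v\ge r|\dot\gamma(t)|\}.\tag{4.2}$$

Let $\vartheta:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Define
$$h(x,r)=\vartheta(z)h_0(x,r)+(1-\vartheta(z))h^i(r)\quad\text{for }x\in\overline{\Omega^i},\ i=L,R .$$
This is an isotropic layer.

**Step 2: $E_h\le E$.** Take $u=p\cdot\Psi$ in (1.1). Where $\vartheta<1$ we have $|Du|=|p|$, and $h^i(|p|)\le E(p)$. Together with (4.1), this gives $h(x,|Du|)\le E(p)$ everywhere.

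**Step 3: $E_h\ge E$.** Suppose that $u$ is admissible in (1.1) and that $h(x,|Du|)\le\lambda<E(p)$ a.e. By (4.1), $\lambda\ge E(0)$.

The set $\{E\le\lambda\}$ is compact, convex and symmetric, and it does not contain $p$. So there are a unit vector $v$ and a number $\sigma$ such that
$$0\le\max_{E(q)\le\lambda}q\cdot v<\sigma<p\cdot v .$$
Let $\gamma$ be a lane of direction $v$. By (4.2), $h(\gamma(t),\sigma/|\dot\gamma(t)|)>\lambda$ for every $t$. Since $h$ is continuous and nondecreasing in $r$, it follows that $|Du|\le\sigma/|\dot\gamma(t)|$ a.e. in a neighborhood of $\gamma(t)$. Hence $u\circ\gamma$ is $\sigma$-Lipschitz.

On the other hand, $u-p\cdot\Psi$ is periodic, and so bounded on $\{|z|\le1\}$. Therefore $u(\gamma(t))=t\,p\cdot v+O(1)$. This contradicts $\sigma<p\cdot v$.

**Step 4: the special cases.** If $E,h^L,h^R$ are positively homogeneous of degree $m$, then $h(x,r)=h(x,1)r^m$ and $h(x,1)>0$.

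If they are convex, replace $h_0(x,\cdot)$ by its convex envelope $\tilde h_0(x,\cdot)$ on $[0,\infty)$. Since $E(p)\ge c|p|-C$ for some $c>0$, [H1] still holds, and so does (4.1). The right-hand side of (4.2) is convex in $r$, so (4.2) is unchanged. It remains to check that $\tilde h_0$ is continuous.

For fixed $r$, $\tilde h_0(\cdot,r)$ is an infimum of continuous functions, so it is upper semicontinuous. Let $r\mapsto\alpha+sr$, with $s\ge0$, be an affine minorant of $h_0(x,\cdot)$. This means that $\alpha+sn_x\le E$. Given $\epsilon\in(0,1)$, the bound $E\ge c|p|-C$ yields
$$(1-\epsilon)(\alpha+sn_{x'})-\epsilon C\le E$$
for all $x'$ near $x$. So $\tilde h_0(\cdot,r)$ is also lower semicontinuous. Since $\tilde h_0$ is continuous and monotone in $r$, it is jointly continuous. Steps 2 and 3 then apply without change, and Theorem 1.1 is proved. ∎

### 4.3 The minimal time problem

Let $h^i(r)=a^ir$. Let $E\ge E_0$ be a norm, with dual norm $N$, and let $a=h(\cdot,1)$ be the speed constructed above. By (4.1) and (4.2),
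$$N(D\Psi(x)e)\le|e|/a(x)\ \text{ for }|z|\le1,\qquad a(\gamma)=|\dot\gamma|/N(v)\ \text{ on a lane of direction }v.\tag{4.3}$$
Let $T_\varepsilon$ be the minimal travel time with speed $a(\cdot/\varepsilon)$. Let $T_0$ be the minimal travel time with speed $a^i$ in $\Omega^i$ and with velocities in $\{N\le1\}$ on $\Gamma$.

**Proposition 4.1.** *We have $|T_\varepsilon-T_0|\le C\varepsilon$ on $\mathbb R^d\times\mathbb R^d$.*

*Proof.* The map $x\mapsto\big(\varepsilon\Psi(x/\varepsilon),\operatorname{sign}(z)(|z|-\varepsilon)^+\big)$ moves points by $O(\varepsilon)$. By (4.3), it sends admissible trajectories for $T_\varepsilon$ to admissible trajectories for $T_0$. Hence $T_0\le T_\varepsilon+C\varepsilon$.

Conversely, $N\le|\cdot|/a^i$ for $i=L,R$. So an optimal path for $T_0$ can be taken to consist of at most three segments, of which at most one lies in $\Gamma$. Translate the other segments out of the layer, and replace the segment in $\Gamma$ by a piece of a suitable translate of a rescaled lane. By (4.3) this takes the same time, and joining the pieces costs $O(\varepsilon)$. ∎

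## 5 Media which are periodic in the whole space

### 5.1 Sections: proof of Theorem 1.2(3)

Let $N$ be the norm whose unit ball is the given body, and let $E$ be its dual norm. Take $\Psi$ and $a=h_0(\cdot,1)$ as in §4.2. For $|z|\ge\frac14$, $\Psi=y$ and $a$ is constant. We may therefore restrict both to $\{|z|\le\frac12\}$ and extend them periodically in $z$.

The two relations in (4.3) now hold in $\mathbb R^d$. The first gives $\|(v,0)\|_a\ge N(v)$, and the second gives the reverse inequality. ∎

### 5.2 The obstruction: proof of Theorem 1.2(1)

Let $w$ be a vertex of $\mathcal F_a$. There are linearly independent vectors $p_1,\dots,p_d$ with $\overline H(p_i)=p_i\cdot w=1$. Choose Lipschitz functions $u_i$ such that $u_i-p_i\cdot x$ is $\mathbb Z^d$-periodic and $a|Du_i|\le1$ a.e.

Define $\Phi:\mathbb R^d\to\mathbb R^d$ by $p_i\cdot\Phi=u_i$ for all $i$. This map is Lipschitz, and $\Phi-\mathrm{id}$ is $\mathbb Z^d$-periodic.

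Call a Lipschitz curve $\gamma:\mathbb R\to\mathbb R^d$ *calibrated* if $|\dot\gamma|\le a(\gamma)$ a.e. and $u_i(\gamma(t))=u_i(\gamma(0))+t$ for all $i$ and $t$. Let $Z$ be the union of the calibrated curves. It is $\mathbb Z^d$-periodic, and it is closed by Ascoli's theorem.

*The set $Z$ is nonempty.* A fastest path $\gamma$ from $0$ to $tw$ has duration $t+o(t)$, and each $u_i$ increases by $t+O(1)$ along it. So the nonnegative function $\sum_i\big(1-(u_i\circ\gamma)'\big)$ has integral $o(t)$. We can therefore find subpaths whose durations tend to infinity and on which this integral tends to zero. After integer translations, a subsequence converges to a calibrated curve.

*The set $\Phi(Z)$ is negligible.* Let $x=\gamma(0)\in Z$ be a point at which $\Phi$ is differentiable. Let $e$ be a limit point of $(\gamma(t)-x)/t$ as $t\to0$. Since $a$ is continuous,
$$|e|\le a(x),\qquad|Du_i(x)|\le1/a(x),\qquad Du_i(x)\cdot e=1 .$$
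Equality in the Cauchy–Schwarz inequality forces $Du_i(x)=e/a(x)^2$ for every $i$. Thus $D\Phi(x)$ has rank one. By Rademacher's theorem and the area formula,
$$|\Phi(Z)|\le\int_Z|\det D\Phi|\,dx=0 .$$

Since $\Phi$ is proper, $\Phi(Z)$ is closed. It is also $\mathbb Z^d$-periodic. Along a calibrated curve $\Phi(\gamma(t))=\Phi(\gamma(0))+tw$, so $\Phi(Z)$ contains a line of direction $w$. If $w$ were nonresonant, we would have $\Phi(Z)=\mathbb R^d$, a contradiction. ∎

### 5.3 Polytopes: proof of Theorem 1.2(2)

Necessity follows from part (1). For sufficiency, a resonant direction lies in a rational hyperplane, so §3 provides lanes for it. The difficulty is that sheets parallel to different hyperplanes must intersect. The next proposition, proved in Appendix A, removes this difficulty.

**Proposition 5.1.** *Let $d\ge3$, and let $w_1,\dots,w_n\in\mathbb R^d$ be nonzero and resonant. There are a $C^1$ map $\Phi:\mathbb R^d\to\mathbb R^d$, with $\Phi-\mathrm{id}$ $\mathbb Z^d$-periodic, and $C^1$ curves $\gamma_i:\mathbb R\to\mathbb R^d$ with bounded nonvanishing velocities, such that*
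$$D\Phi(\gamma_i)=w_i\otimes\dot\gamma_i/|\dot\gamma_i|^2,\qquad i=1,\dots,n .$$

Apply this to the vertices $w_i$ of the polytope, and let $N$ be the norm whose unit ball is the polytope. Choose $\kappa>0$ with $\kappa|\dot\gamma_i|\le1$ for all $i$, and define
$$\frac1{a(x)}=\max\Big(\kappa,\ \max_{|e|\le1}N(D\Phi(x)e)\Big).$$
The speed $a$ is continuous, positive and $\mathbb Z^d$-periodic.

Since $N(D\Phi\,e)\le|e|/a$ and $\Phi-\mathrm{id}$ is bounded, we have $\|\cdot\|_a\ge N$. Along $\gamma_i$ we have $a(\gamma_i)=|\dot\gamma_i|$ and $\gamma_i(t)=tw_i+O(1)$. Hence $\|w_i\|_a\le1$. By convexity, $\mathcal F_a$ is the given polytope. ∎

## Appendix A. Proof of Proposition 5.1

For each $w_i$, we cut the lanes of Lemma 3.2 into one curved part and finitely many straight bundles. The curved part is shrunk into a small ball, and the bundles are led around $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ in thin pipes. We describe the construction for one vector $w=w_i$.

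**Step 1: the model.** The smallest rational subspace containing $w$ has dimension at most $k$. The coordinates of $w$ in an integer basis of this subspace are rationally independent. Complete them to $k$ rationally independent numbers. This gives a nonresonant vector $v\in\mathbb R^k$ and an integer $d\times k$ matrix $A$ with $Av=w$. Multiplying $w$ by a positive number only reparametrizes the required curve, so we may assume $|v|=1$.

Let $D$, $\Psi$ and $Z_0$ be as in Lemma 3.2. Use orthonormal coordinates $(t,q)\in\mathbb R\times\mathbb R^k$ on $\mathbb R^d$, adapted to $D$, with $t=v\cdot y$ and $q_k=z$. The *core* is
$$\mathcal C=D\times[-1,1]=[-\rho,\rho]\times Q,\qquad Q=[-\rho,\rho]^{k-1}\times[-1,1].$$
Lanes enter it through $\{-\rho\}\times Q$ and leave it through $\{\rho\}\times Q$.

**Step 2: the first return map.** After leaving $\mathcal C$, a straight line of direction $(v,0)$ enters a lattice translate of $\mathcal C$ within a bounded time. The same is true backwards. The first return map is therefore a piecewise translation with finitely many pieces.

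More precisely, there are coordinate boxes $Q_j$, numbers $T_j>0$, and vectors $\alpha_j\in\mathbb R^k$ and $m_j\in\mathbb Z^k$ with the following properties.

- Each of the families $(Q_j)$ and $(Q_j+\alpha_j)$ covers $Q$ with disjoint interiors.
- For $q\in Q_j$, the point $(\rho+T_j,q)$ is the translate by $m_j$ of the point $(-\rho,q+\alpha_j)$.
- The prism $\mathcal R_j=[\rho,\rho+T_j]\times Q_j$ avoids the interiors of the translates of $\mathcal C$.

In particular, $Z_0\cap\mathcal R_j$ consists of straight segments, and on it
$$D\Psi=v\otimes(v,0).\tag{A.1}$$

We may assume that both families are obtained from $Q$ by successive cuts along coordinate hyperplanes. To see this, refine each family to a grid, and then intersect the first grid with the preimage of the second. On either side, every cell of the grid is then itself divided by a grid.

**Step 3: pipes and forks.** A *pipe* is an embedding
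$$(s,q)\mapsto\sigma(s)+W(s)(q-q^0),$$
where $q$ ranges over a box and $\sigma$ is a smooth curve of unit speed. Here $W(s):\mathbb R^k\to\dot\sigma(s)^\perp$ is a parallel orthonormal frame, which means that $\dot W$ takes its values in $\mathbb R\dot\sigma$. The lines $q=\text{const}$ are then orthogonal to the sections, and so they are parallel to $\nabla s$.

A *fork* splits a straight pipe along a coordinate hyperplane, say $\{q_1=0\}$. Let $\sigma=(\sigma_1,\sigma_2)$ be a plane curve of unit speed, with small curvature and small total turning. We require that $\sigma(s)=(s,0)$ for $s\le0$, that $\sigma_2(s)>0$ for $s>0$, and that $\sigma$ is eventually straight. Let $\mathbf n$ be its upward unit normal. Map the half $\{q_1\ge0\}$ by
$$(s,q)\mapsto(\sigma(s)+q_1\mathbf n(s),q_2,\dots,q_k),$$
and map the other half by the mirror image of this formula in $\{x_2=0\}$. Each half is a pipe.

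On any compact part of a fork, we claim that
$$|q(x')-q(x)|\le C|x'-x|,\qquad s(x')-s(x)=\nabla s(x)\cdot(x'-x)+o(|x'-x|).\tag{A.2}$$
This is clear if $x$ and $x'$ lie in the same half. Otherwise, let $x^*$ be the mirror image of $x'$. Then $s(x^*)=s(x')$, and each of $|x-x^*|$, $|x_2|$ and $|x_2'|$ is at most $|x-x'|$.

The first estimate follows because $|q_1|\le2|x_2|$ on the fork. For the second, it remains to bound
$$\nabla s(x)\cdot(x^*-x')=-2x_2'\,\partial_2s(x).$$
The function $\partial_2s$ is continuous on the fork and vanishes where $x_2=0$. So this term is $o(|x'-x|)$, and the claim is proved.

**Step 4: the network.** Prolong the exit face of $\mathcal C$ by a straight pipe. Split this pipe by successive forks into pipes with sections $Q_j$. Do the same backwards at the entrance face, with the sections $Q_j+\alpha_j$.

Place each fork far beyond the previous ones, with a much smaller turning angle. The two trees are then embedded, and all their ends point in different directions. An S-shaped plane bend displaces the axis of a pipe without changing its direction or its frame. We may therefore assume that the axes of the ends lie on rays issued from the origin.

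Choose a base point in $\mathbb T^d$. For each $j$, choose a smooth loop at this point in the homotopy class $Am_j$. It leaves along the $j$-th exit ray and returns along the $j$-th entrance ray. Do the same for all the vectors $w_i$, with different base points. Since $d\ge3$, we may assume that all these loops are embedded and pairwise disjoint, apart from their own endpoints.

We may also assume that parallel transport along each loop takes the exit frame to the entrance frame. Indeed, the two frames differ by an element of $SO(k)$, which is a product of small plane rotations. Each such rotation is produced by inserting a short, slightly helical detour in a straight part of the loop. The angle of rotation is the signed area enclosed on the sphere by the tangent of the detour.

Now shrink each core, together with its two trees, by a homothety of small ratio, and place it at its base point. Join the ends by pipes along the loops. If the ratio is small enough, we obtain pairwise disjoint compact networks $\mathcal N_i\subset\mathbb T^d$.

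On each tree, replace $s$ by a smooth increasing function $t$ of $s$ with positive derivative. We choose it so that it continues smoothly the coordinate $t$ of the core, and so that it varies by less than $\frac13\min_jT_j$. Continue it along the $j$-th connecting pipe so that its total variation from exit to entrance is $T_j$. The route from exit to entrance with section $Q_j$ is then parametrized by $\mathcal R_j$. On this route, the lines $q=\text{const}$ have velocity $\nabla t/|\nabla t|^2$, and (A.2) holds with $t$ in place of $s$.

**Step 5: the map $\Phi$.** Lift the network to $\mathbb R^d$. Consider the copy of the core indexed by $\ell\in\mathbb Z^d$, and the routes which leave it. On this set, define
$$\Phi=A\,\Psi(t,q)+\ell .$$
The $j$-th route ends at the copy indexed by $\ell+Am_j$. By Step 2 and the equivariance of $\Psi$, the definitions agree there and on the common parts of the entrance tree. Moreover, $\Phi-\mathrm{id}$ is $\mathbb Z^d$-periodic.

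Let $Z$ be the closed set of points of the lifted network whose coordinates $(t,q)$ belong to $Z_0$. Every lane of the model passes alternately through translates of the core and of the prisms $\mathcal R_j$. It therefore lifts to a $C^1$ curve $\gamma:\mathbb R\to Z$, whose velocity is bounded and does not vanish. The covectors $\theta=\dot\gamma/|\dot\gamma|^2$ form a continuous field on $Z$, which equals $\nabla t$ on the routes.

We have, uniformly for $x,x'\in Z$,
$$\Phi(x')-\Phi(x)=\big(\theta(x)\cdot(x'-x)\big)\,w+o(|x'-x|).\tag{A.3}$$
In the core, this follows from (2.1), because $x\mapsto(t,q)$ is a similarity there. On the routes, it follows from (A.1), (A.2) and the fact that $\Psi$ is $C^1$.

The sets $Z$ associated with $w_1,\dots,w_n$ are closed and pairwise disjoint. Whitney's extension theorem [20] states that a function and a continuous field of linear maps, which satisfy a uniform first order expansion such as (A.3) on a closed set, are the restrictions of a $C^1$ map and of its differential. We apply it to $\Phi-\mathrm{id}$, using a partition of unity on $\mathbb T^d$. This gives a $C^1$ map $\Phi$ on $\mathbb R^d$ such that $\Phi-\mathrm{id}$ is $\mathbb Z^d$-periodic and $D\Phi=w_i\otimes\theta$ on the $i$-th set. ∎
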